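\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=.8in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\renewcommand{\rho}{\varrho}
\newcommand{\ms}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\Res}{\mathcal R_\eps}
\newcommand{\Def}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\vu}{\mathbf u}
\newcommand{\vm}{\mathbf m}
\newcommand{\vf}{\mathbf f}
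\newcommand{\vF}{\mathbf F}
\newcommand{\vd}{\mathbf d}
\newcommand{\vv}{\mathbf v}
\allowdisplaybreaks

\title[Hard sphere pressure and critical holes]{Homogenization of compressible Navier-Stokes equations with hard sphere pressure up to the critical size of holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study evolutionary compressible viscous flows with a hard-sphere pressure in perforated domains of dimension $d=2,3$. Chaudhuri and Oschmann showed that subcritical holes disappear in the limit if the pressure blows up with an exponent $\beta>1+d/2$. We extend their theorem to all $\beta\ge2$ and, at fixed Mach number, to holes of critical size, which create friction. In three dimensions the friction obeys Brinkman's law outside the vacuum, with a matrix between the Lam\'e and the Stokes resistance. The Stokes value is never attained where the fluid moves. In two dimensions we bound the friction through the energy inequality, with explicit constants. The results allow for errors in the stress that vanish in $L^2$. In this class the planar constants are optimal, and in both dimensions the friction is not determined by the holes and the limiting density and velocity.
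\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The effect of many small obstacles on a viscous fluid depends on their size. Let $\eps$ be their mutual distance, and let their radius be $\eps^\alpha$ if $d=3$ and $\exp(-\eps^{-\alpha})$ if $d=2$. For incompressible fluids, Allaire \cite{All90} found three regimes. If $\alpha>d$, the equations do not change. If $\alpha=d$, they gain Brinkman's friction term. If $\alpha<d$, the velocity tends to zero, and Darcy's law appears after rescaling.

For compressible fluids, the case $\alpha>d$ is treated in \cite{DFL17,LS18,NO23,OP23,OW26}, among others. Larger holes have mostly been studied together with a low Mach number limit, see \cite{HKS21} for Darcy's law and \cite{BO22,BLMO25} for Brinkman's law. At fixed Mach number, Lu \cite{Lu26} recently reached $1<\alpha<3/2$ for steady flows in three dimensions. The critical case is recorded there as open.

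A hard-sphere pressure blows up at a maximal density, typically like $(1-\rho)^{-\beta}$. Its homogenization was initiated by Chaudhuri and Oschmann \cite{CO26}, which is the work closest to ours. They proved that the system keeps its form if $\alpha>d$ and $\beta>1+d/2$. We pass to the limit for
\[
\alpha\ge d,\qquad \beta\ge2,
\]
and describe the friction that arises at $\alpha=d$.

\medskip
\paragraph{\bf Challenges at the critical size.}
Near a critical hole of radius $a$ in three dimensions, the viscous stress has order $1/a$. A hard-sphere pressure can reach this order while the density stays bounded. The flow around the hole is therefore a free/congested flow of the type studied in \cite{LM99,PZ15}. Its congested region depends on the density in a thin tube upstream, which the macroscopic limit does not see. In particular, the density need not be compact on the scale of a hole.

The main step is to show that every blow-up limit nevertheless satisfies $q=\theta G$, where $q$ is its pressure, $G$ its effective viscous flux, and $0\le\theta\le1$. This relation confines the drag to an explicit convex set. To obtain the macroscopic limit, we extend the equations across the holes in a way that preserves the sign of the pressure. This replaces the Orlicz space estimates of \cite{CO26}.

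Several questions remain open. We do not treat $\beta<2$. The pointwise Brinkman law is proved only for $d=3$ and outside the vacuum. Our examples of undetermined friction use a small error in the stress, and we do not know whether such examples exist without it. All convergence results include the case of no error.

\medskip
\paragraph{\bf Notation.}
Functions on the perforated domain are extended by zero. We write $D_T=(0,T)\times D$ and $L^rL^s=L^r(0,T;L^s(D))$. The ball $B_r$ is centered at the origin, $(g)_B$ is the mean of $g$ over $B$, and $g_\pm=\max(\pm g,0)$. A bar over a nonlinear expression denotes its weak limit. Constants in $\lesssim$ are independent of $\eps$, which is always small, and subsequences are not relabeled. Finally, $\I=\Delta^{-1}\div$ on $\R^d$.

\medskip
\paragraph{\bf Organization of the paper.}
Section~\ref{s2} contains the model and the results. Sections~\ref{s3}--\ref{s5} establish the uniform bounds, the limit equations, and the strong convergence of the density. The friction is studied in Section~\ref{s6} for $d=3$ and in Section~\ref{s7} for $d=2$. The examples are built in Section~\ref{s8}. Appendix~\ref{app} states the classical tools (A1)--(A4) that we use.

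\section{The model, weak solutions, and the main results}\label{s2}
\subsection{The perforated domain and the Navier-Stokes equations}
Let $D\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain. Let $D_\eps=D\setminus K_\eps$, where $K_\eps$ is compact and, for points $x_i=x_i(\eps)\in D$ and a radius $a=a_\eps<\eps$,
\[
K_\eps\subset\bigcup_i\overline{B_a(x_i)},\qquad \dist(x_i,\del D)>\eps,\qquad |x_i-x_j|>2\eps\quad(i\ne j).
\]
Put $B^i=B_\eps(x_i)$ and $A_\eps=\bigcup_iB_{\eps^2}(x_i)$, so that $|A_\eps|\to0$. We measure the size of the holes by
\[
\kappa_\eps=a\,\eps^{-3}\quad(d=3),\qquad \kappa_\eps=(\eps^2|\log a|)^{-1}\quad(d=2).
\]
For the radii of the introduction, $\kappa_\eps=\eps^{\alpha-d}$. On a bounded open set $Q$ we consider
\begin{equation}\label{NSE}
\begin{cases}
\del_t\rho+\div(\rho\vu)=0,\\
\del_t(\rho\vu)+\div(\rho\vu\otimes\vu)+\nabla p(\rho)+\vF=\div(\ms(\nabla\vu)+\E)+\rho\vf,\\
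\vu|_{\del Q}=0,\quad \rho(0)=\rho_0,\quad(\rho\vu)(0)=\vm_0.
\end{cases}
\end{equation}
The force $\vf$, the friction $\vF$ and the stress error $\E$ belong to $L^2((0,T)\times Q)$, and
\[
\ms(\nabla\vu)=\mu\big(\nabla\vu+\nabla^T\vu-\tfrac2d\div\vu\,\mathbb I\big)+\mu_1\div\vu\,\mathbb I,\qquad \nu:=\tfrac{2(d-1)}d\mu+\mu_1,
\]
with $\mu>0$, $\mu_1\ge0$. We normalize the maximal density to $1$ and assume
\begin{equation}\label{p}
p\in C^1([0,1)),\qquad p(0)=0,\qquad p'\ge0,\qquad\int_0^1\sqrt{p(z)}\dd z=\infty.
\end{equation}
The last condition holds in particular if
\begin{equation}\label{beta}
\lim_{\rho\to1}p(\rho)(1-\rho)^\beta=c_*>0\quad\text{for some }\beta\ge2.
\end{equation}
The pressure potential and the energy are
\[
P(\rho)=\rho\int_{1/2}^\rho\frac{p(z)}{z^2}\dd z,\qquad E(\rho,\vm)=\int\frac{|\vm|^2}{2\rho}+P(\rho)\dd x.
\]
The function $P$ is convex and bounded below, $P(0)=0$, and $P(\rho)\to\infty$ as $\rho\to1$.

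\subsection{Weak solutions and main results}
\begin{defin}
A \emph{weak solution} of \eqref{NSE} is a pair $(\rho,\vu)$ with
\begin{gather*}
0\le\rho<1\text{ a.e.},\qquad \rho,\ \rho\vu\in C_w([0,T];L^2(Q)),\\
\vu\in L^2(0,T;W_0^{1,2}(Q)),\qquad p(\rho)\in L^1((0,T)\times Q),
\end{gather*}
which attains the initial data, solves the continuity equation in $\mathcal D'((0,T)\times\R^d)$, and solves the momentum equation in $\mathcal D'((0,T)\times Q)$. For $\vF=0$, it has \emph{finite energy} if, for a.e.\ $\tau$,
\[
E(\rho,\rho\vu)(\tau)+\int_0^\tau\!\!\int_Q(\ms(\nabla\vu)+\E):\nabla\vu\le E(\rho_0,\vm_0)+\int_0^\tau\!\!\int_Q\rho\vf\cdot\vu.
\]
\end{defin}
Weak solutions are renormalized by (A3). For their existence when $d=3$, $\beta>5/2$ and $\E=\vF=0$, see \cite{FZ10,FLM16}. Our results concern any given sequence of solutions.

\begin{theorem}\label{t1}
Assume \eqref{p} and $\sup_\eps\kappa_\eps<\infty$. Let $(\rho_\eps,\vu_\eps)$ be finite energy weak solutions in $D_\eps$ with $\vF=0$, a fixed force $\vf\in L^2(D_T)$, and $\E_\eps\to0$ in $L^2(D_T)$. Suppose that
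\[
\rho_{\eps,0}\to\rho_0\text{ in }L^1(D),\qquad\vm_{\eps,0}\weak\vm_0\text{ in }L^2(D),\qquad E(\rho_{\eps,0},\vm_{\eps,0})\to E_0<\infty.
\]
Then, along a subsequence, $\rho_\eps\to\rho$ in $L^1(D_T)$ and $\vu_\eps\weak\vu$ in $L^2W_0^{1,2}$. The limit is a weak solution in $D$ with data $(\rho_0,\vm_0)$, with $\E=0$, and with a friction satisfying
\[
\|\vF\|_{L^2(D_T)}\lesssim\limsup_{\eps\to0}\sqrt{\kappa_\eps}.
\]
There is a measure $\Def\ge0$ on $D_T$ such that, for a.e.\ $\tau$,
\begin{equation}\label{EI}
E(\rho,\rho\vu)(\tau)+\int_0^\tau\!\!\int_D\ms(\nabla\vu):\nabla\vu+\Def((0,\tau)\times D)\le E_0+\int_0^\tau\!\!\int_D\rho\vf\cdot\vu.
\end{equation}
\end{theorem}
Thus $\vF=0$ if $\kappa_\eps\to0$, and the limit then has finite energy if $E_0=E(\rho_0,\vm_0)$. The case $\alpha>d$, $\beta>1+d/2$, $\E_\eps=0$ is the main theorem of \cite{CO26}. The bound on the initial energies and the convergence of the initial momenta are implicit there.

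To describe $\vF$, we take critical holes of a common shape:
\begin{equation}\label{crit}
\kappa_\eps=1,\qquad K_\eps=\bigcup_i(x_i+aK),\qquad n_\eps:=\frac1{|B_1|}\sum_i\one_{B^i}\weak^*n\text{ in }L^\infty(D).
\end{equation}
Here $K\subset\overline{B_1}$ is the closure of a nonempty Lipschitz domain, and $Y=\R^d\setminus K$ is connected. The last condition always holds along a subsequence.

For $d=3$, let $\V$ be the space of fields $w\in W^{1,2}_{loc}(\R^3)$ with $\nabla w\in L^2$ and $w=0$ on $K$. It is a Hilbert space for $\langle v,w\rangle=\int\ms(\nabla v):\nabla w$. For $w\in\V$, let $w_\infty$ be the constant with $w-w_\infty\in L^6$. Define
\begin{align*}
M_L\xi\cdot\xi&=\min\{\langle w,w\rangle:w\in\V,\ w_\infty=\xi\},\\
H(\xi)&=\min\{\langle w,w\rangle:w\in\V,\ w_\infty=\xi,\ \div w\ge0\},\\
M_S\xi\cdot\xi&=\min\{\langle w,w\rangle:w\in\V,\ w_\infty=\xi,\ \div w=0\}.
\end{align*}
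The symmetric positive definite matrices $M_L$ and $M_S$ are the Lam\'e and the Stokes resistance of $K$. The second is the matrix in Allaire's Brinkman law.

\begin{theorem}\label{t2}
In Theorem~\ref{t1}, let $d=3$ and assume \eqref{crit}. There is a measurable field $M$ of symmetric matrices on $D_T$ with
\[
M_L\le M\le M_S,\qquad M\vu\cdot\vu\le H(\vu),
\]
such that
\[
\vF=nM\vu\quad\text{a.e.\ in }\{\rho>0\},\qquad\Def\ge nM\vu\cdot\vu\dd x\dd t\quad\text{in }D_T.
\]
Moreover, $H(\xi)<M_S\xi\cdot\xi$ for every $\xi\ne0$.
\end{theorem}

In the plane the relevant constants are explicit. Both lie below the Stokes value $4\pi\mu$:
\[
k_L=\frac{4\pi\mu\nu}{\mu+\nu}<k_H=\frac{8\pi\mu\nu}{\mu+2\nu}.
\]

\begin{theorem}\label{t3}
In Theorem~\ref{t1}, let $d=2$ and assume \eqref{crit}. Then $\vF=0$ on $\{n=0\}$ and, with $0/0=0$,
\begin{equation}\label{D2}
\Def\ge\Big(k_Ln|\vu|^2+\frac{|\vF-k_Ln\vu|^2}{(k_H-k_L)n}\Big)\dd x\dd t.
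\end{equation}
Suppose in addition that the limit satisfies its energy balance, that is, \eqref{EI} becomes an equality when $\Def$ is replaced by $\vF\cdot\vu\dd x\dd t$. Then, for all $\tau$,
\begin{equation}\label{mean}
k_L\int_0^\tau\!\!\int_Dn|\vu|^2\le\int_0^\tau\!\!\int_D\vF\cdot\vu\le k_H\int_0^\tau\!\!\int_Dn|\vu|^2.
\end{equation}
\end{theorem}

One would like a formula for $\vF$ in terms of the holes and $(\rho,\vu)$. In the setting of Theorem~\ref{t1} there is none.

\begin{theorem}\label{t4}
Assume \eqref{p} and \eqref{beta}. Let $D=B_{10}$, $T=1$, $K=\overline{B_1}$, $Q=(0,1)^d$ and $\rho_*\in(0,1)$. There are holes satisfying \eqref{crit} with $n=3^{-d}\one_Q$, and a solenoidal $\vu\in C_c^\infty(D)$ equal to $e_1$ on $Q$, with the following property. For each vector $\vd$ below, there are a force $\vf$ and a sequence as in Theorem~\ref{t1} with limit $(\rho_*,\vu)$, with $E_0=E(\rho_*,\rho_*\vu)$, and with $\vF=n\vd$.
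\begin{itemize}[leftmargin=*]
\item If $d=2$: $\vd=k_Le_1$ and $\vd=k_He_1$.
\item If $d=3$: $\vd=M_Le_1$ and a vector $\vd$ with $\vd\cdot e_1>M_Le_1\cdot e_1$.
\end{itemize}
In particular, the bound $M_L$ and both constants in \eqref{mean} are optimal.
\end{theorem}

\section{Uniform bounds}\label{s3}
In Sections~\ref{s3}--\ref{s7}, the assumptions of Theorem~\ref{t1} hold and $\vm_\eps=\rho_\eps\vu_\eps$.

\subsection{Bounds obtained from the energy inequality}
If $v,w\in W^{1,2}_{loc}(\R^d)$ and one of them is constant outside a ball, then
\begin{equation}\label{form}
\int\ms(\nabla v):\nabla w=\int\mu\curl v\cdot\curl w+\nu\div v\div w.
\end{equation}
Since $\rho_\eps\le1$, the energy inequality and Sobolev's embedding give uniform bounds for
\begin{equation}\label{en}
\begin{gathered}
\vu_\eps\text{ in }L^2W_0^{1,2},\qquad\vm_\eps\text{ in }L^\infty L^2\cap L^2L^6\subset L^4L^3,\\
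\vm_\eps\otimes\vu_\eps\text{ in }L^{4/3}L^2\cap L^1L^3,\qquad P(\rho_\eps)\text{ in }L^\infty L^1.
\end{gathered}
\end{equation}
As $P$ blows up at $1$, the conserved mean $(\rho_\eps)_D$ stays uniformly below $1$, and
\[
\gamma(\delta):=\sup_\eps\operatorname*{ess\,sup}_t|\{\rho_\eps(t)>1-\delta\}|\to0\quad\text{as }\delta\to0.
\]

\subsection{Extension of the equations}
We use a restriction operator in the tradition of \cite{All90,DFL17,HKS21}. Fix radial functions $\eta\in C_c^\infty(B_2;[0,1])$ and $\omega\in C_c^\infty(B_3\setminus\overline{B_2})$ with $\eta=1$ on $B_{3/2}$, $\omega\ge0$ and $\int\omega=1$. With the Bogovski\u\i{} operator $\mathcal B$ of $B_3\setminus\overline{B_{5/4}}$, set
\[
\N\varphi=\eta\varphi-\mathcal B\Big[\nabla\eta\cdot\varphi-\omega\int\nabla\eta\cdot\varphi\Big].
\]
Let $\N_r\varphi=(\N[\varphi(r\,\cdot)])(\cdot/r)$, $\eta_r=\eta(\cdot/r)$ and $\omega_r=r^{-d}\omega(\cdot/r)$. Then $\N_r\varphi=\varphi$ on $B_{5r/4}$, $\N_r\varphi=0$ outside $B_{3r}$, and
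\begin{equation}\label{divN}
\div\N_r\varphi=\eta_r\div\varphi-\omega_r\int\eta_r\div\varphi.
\end{equation}
An upper index $i$ denotes translation to $x_i$. Let $\lambda$ be the probability measure $\delta_a$ if $d=3$, and $2\dd r/(r|\log a|)$ on $(a,\sqrt a)$ if $d=2$. Define
\begin{gather*}
\Res\varphi=\varphi-\sum_i\int\N_r^i\varphi\dd\lambda(r),\qquad\chi_\eps=1-\sum_i\int\eta_r^i\dd\lambda(r),\\
\hat p_\eps=\chi_\eps p(\rho_\eps)+\sum_i\int\eta_r^i\Big(\int p(\rho_\eps)\omega_r^i\dd x\Big)\dd\lambda(r)\ge0.
\end{gather*}
The operator $\Res$ maps $C_c^\infty(D)$ to $C_c^\infty(D_\eps)$. Outside $A_\eps$ we have $\Res\varphi=\varphi$, $\chi_\eps=1$ and $\hat p_\eps=p(\rho_\eps)$.

\begin{lemma}\label{lR}
Let $\mathcal L_\eps\varphi=\nabla\Res\varphi-\chi_\eps\nabla\varphi$. Then
\begin{gather}
\|\Res\varphi-\varphi\|_{L^2}\lesssim\|\varphi\|_{L^2(A_\eps)},\qquad\|\nabla\chi_\eps\|_{L^2}^2\lesssim\kappa_\eps,\notag\\
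\|\mathcal L_\eps\varphi\|_{L^2(B^i)}^2\lesssim\kappa_\eps\eps^d\|\varphi\|_{L^\infty(B^i)}^2,\label{L}\\
\int p(\rho_\eps)\div\Res\varphi=\int\hat p_\eps\div\varphi,\qquad\int_{B^i\cap A_\eps}\hat p_\eps\lesssim\int_{B^i\cap A_\eps}\chi_\eps p(\rho_\eps).\label{hatp}
\end{gather}
\end{lemma}
\begin{proof}
The first bound follows from the $L^2$ boundedness of $\N$ by scaling. The function $\nabla\N_r\varphi-\eta_r\nabla\varphi$ is supported in $\{r<|x|<3r\}$, and its squared $L^2$ norm is at most $Cr^{d-2}\|\varphi\|_\infty^2$. This is \eqref{L} for $d=3$. For $d=2$, the radii $r$ that contribute at a given point have $\lambda$-measure at most $C/|\log a|$, so \eqref{L} follows from the Cauchy-Schwarz inequality. The same argument bounds $\nabla\chi_\eps$. The identity in \eqref{hatp} follows from \eqref{divN}, and the inequality from $\omega_r\int\eta_r\lesssim(1-\eta_r)\one_{B_{3r}}$.
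\end{proof}

Using $L^2$ adjoints, put
\[
\T_\eps=\ms(\nabla\vu_\eps)+\E_\eps-\vm_\eps\otimes\vu_\eps,\qquad\hat\vm_\eps=\Res^*\vm_\eps,\qquad\vF_\eps=\mathcal L_\eps^*\T_\eps.
\]
Testing the momentum equation with $\Res\varphi$ gives
\begin{equation}\label{ext}
\del_t\hat\vm_\eps+\nabla\hat p_\eps+\vF_\eps=\div(\chi_\eps\T_\eps)+\Res^*(\rho_\eps\vf)\quad\text{in }\mathcal D'(D_T).
\end{equation}
By \eqref{en} and Lemma~\ref{lR}, $\hat\vm_\eps$ is bounded in $L^\infty L^2$, $\T_\eps$ in $L^{4/3}L^2$, and $\vF_\eps$ in $L^{4/3}L^1$.

\subsection{Improved pressure estimates}
Below, $\psi\in C_c^\infty(0,T)$ increases to $1$ with $\|\psi'\|_{L^1}\le2$. The first estimate adapts an argument of \cite{FZ10}.

\begin{lemma}\label{lL1}
The sequence $\hat p_\eps$ is bounded in $L^1(D_T)$.
\end{lemma}
\begin{proof}
Let $\sigma=\rho_\eps+\one_{A_\eps}$. Its mean is constant in time and at most $1-c$, with $c>0$ independent of $\eps$. By (A1), the field $\varphi=\mathcal B_D[\sigma-(\sigma)_D]$ is bounded in $L^\infty W_0^{1,4}\subset L^\infty(D_T)$, and $\del_t\varphi=-\mathcal B_D\div\vm_\eps$ is bounded in $L^\infty L^2$.

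We may test \eqref{ext} with $\psi\varphi$. Indeed, after mollification in time $\hat p_\eps$ takes values in $L^2(D)$ by (A2), and the mollification can be removed because $\div\varphi$ is bounded. We obtain $\iint\psi\hat p_\eps(\sigma-(\sigma)_D)\lesssim1$. Points with $\sigma<1-c/2$ lie outside $A_\eps$, and there $\hat p_\eps\le p(1-c/2)$. Elsewhere $\sigma-(\sigma)_D\ge c/2$. The claim follows.
\end{proof}

We now rename the present cut-off $\chi_\eps^0$, and repeat the construction with $a$ replaced by $2a$ if $d=3$ and by $2\sqrt a$ if $d=2$. This changes $\kappa_\eps$ by a bounded factor, so all the above bounds persist. \emph{From now on, $\Res,\chi_\eps,\mathcal L_\eps,\hat p_\eps,\hat\vm_\eps,\vF_\eps$ refer to the second construction.} We have gained
\begin{equation}\label{two}
\iint\chi_\eps^0p(\rho_\eps)+\|\nabla\chi_\eps^0\|_{L^2}\lesssim1,\qquad\chi_\eps^0=1\text{ on }\{\chi_\eps>0\}.
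\end{equation}
Fix $0\le\zeta\in C_c^\infty(D)$ and let $\phi_\eps=\I(\zeta\hat\vm_\eps)$, which is bounded in $L^\infty W^{1,2}$. Multiplying \eqref{ext} by $\zeta$ and applying $\I$, we get
\begin{equation}\label{scal}
\del_t\phi_\eps+\zeta\hat p_\eps=h_\eps:=\I\div(\zeta\chi_\eps\T_\eps)+\I\mathbf j_\eps,
\end{equation}
where $\mathbf j_\eps=(\hat p_\eps\mathbb I-\chi_\eps\T_\eps)\nabla\zeta+\zeta(\Res^*(\rho_\eps\vf)-\vF_\eps)$ is bounded in $L^1(D_T)$. The kernel of $\I$ lies in $L^{4/3}_{loc}$, so $h_\eps$ is bounded in $L^1L^{4/3}$.

\begin{lemma}\label{lequi}
For $D'\Subset D$, the sequence $\hat p_\eps$ is equi-integrable on $(0,T)\times D'$.
\end{lemma}
\begin{proof}
Let $T_k$ be the truncation at height $k\ge1$. Then $\del_tT_k(\phi_\eps)=(h_\eps-\zeta\hat p_\eps)\one_{|\phi_\eps|<k}$. Subtract this from \eqref{scal} and integrate over $D_T$. Chebyshev's inequality yields
\begin{equation}\label{tail}
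\iint_{|\phi_\eps|\ge k}\zeta\hat p_\eps\le\iint_{|\phi_\eps|\ge k}|h_\eps|+2\|\phi_\eps-T_k(\phi_\eps)\|_{L^\infty L^1}\lesssim k^{-1/2}.
\end{equation}
Given $\delta\in(0,1)$, the last condition in \eqref{p} provides $\delta'>0$ and $b\in C^1([0,1])$ with
\[
b=0\text{ on }[0,1-\delta],\qquad b=1\text{ on }[1-\delta',1],\qquad0\le b'\le\delta\sqrt p.
\]
Put $\Theta=\chi_\eps^0T_k(\phi_\eps)$. Then $|\Theta|\le k\chi_\eps^0$, $\|\nabla\Theta\|_{L^\infty L^2}\lesssim k$ and $\del_t\Theta\in L^1$. By mollification, $\psi\Theta$ is admissible in the renormalized continuity equation. With $b=b(\rho_\eps)$, this gives
\[
\iint_{|\phi_\eps|<k}\psi\chi_\eps^0b\,(\zeta\hat p_\eps-h_\eps)=\iint\psi'b\,\Theta+\psi b\,\vu_\eps\cdot\nabla\Theta-\psi(\rho_\eps b'-b)\Theta\div\vu_\eps.
\]
We have $\|b\|_{L^\infty L^4}\le\gamma(\delta)^{1/4}$, and $\|\chi_\eps^0b'\|_{L^2(D_T)}\lesssim\delta$ by \eqref{two}. Together with \eqref{tail} and $\chi_\eps^0\hat p_\eps\ge\chi_\eps p(\rho_\eps)$, we find
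\[
\iint_{\rho_\eps\ge1-\delta'}\zeta\chi_\eps p(\rho_\eps)\lesssim k^{-1/2}+k\big(\gamma(\delta)^{1/4}+\delta\big).
\]
Choosing first $k$ and then $\delta$ shows that $\zeta\chi_\eps p(\rho_\eps)$ is equi-integrable, for every $\zeta$. By \eqref{hatp}, $\one_{A_\eps}\hat p_\eps\to0$ in $L^1((0,T)\times D')$. This proves the lemma.
\end{proof}

\section{Convergence}\label{s4}
We call a sequence $k_\eps$ \emph{space-compact} if it is bounded in $L^1_{loc}$ and $k_\eps(t,x+y)-k_\eps(t,x)\to0$ in $L^1_{loc}$ as $y\to0$, uniformly in $\eps$. Examples are $\I\mathbf j_\eps$ and any sequence bounded in $L^1W^{1,1}$. We need a version of \cite[Lemma~5.1]{Lio98}.

\begin{lemma}\label{lprod}
Let $b_\eps$ be bounded in $L^\infty$ and converge to $b$ in $C_w([0,T];L^2_{loc})$. Let $k_\eps$ be space-compact and converge in $\mathcal D'$ to $k\in L^1_{loc}$. Then $b_\eps k_\eps\to bk$ in $\mathcal D'$.
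\end{lemma}
\begin{proof}
Let $\Psi$ be a test function and $J$ a symmetric spatial mollifier. Replacing $k_\eps$ by $Jk_\eps$ changes $\iint\Psi b_\eps k_\eps$ by a uniformly small amount, and likewise for the limit. For fixed $J$, we have $J(\Psi b_\eps)\to J(\Psi b)$ uniformly.
\end{proof}

\subsection{Limiting functions and the continuity equation}
Along a subsequence, $\vu_\eps\weak\vu$ in $L^2W_0^{1,2}$ and $\hat p_\eps\weak\overline p$ in $L^1((0,T)\times D')$ for all $D'\Subset D$, with $\overline p\in L^1(D_T)$. The continuity equation gives $\rho_\eps\to\rho$ in $C_w([0,T];L^2)$, hence in $L^2W^{-1,2}$. Thus $\vm_\eps\weak\rho\vu$, and $(\rho,\vu)$ solves the continuity equation with datum $\rho_0$.

\subsection{Limit in the momentum equation}
The difference $\hat\vm_\eps-\vm_\eps$ is supported in $A_\eps$. By Lemma~\ref{lR} and \eqref{en}, it tends to zero strongly in $L^2(D_T)$, and weakly in $L^2(D)$ at each time. By \eqref{ext} and Lemma~\ref{lequi}, the functions $t\mapsto\int\hat\vm_\eps\cdot\varphi$ are equicontinuous for $\varphi\in C_c^\infty(D)$. Hence $\hat\vm_\eps\to\rho\vu$ in $C_w([0,T];L^2)$, $(\rho\vu)(0)=\vm_0$, and $\vm_\eps\to\rho\vu$ in $L^2W^{-1,2}$. Consequently,
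\begin{equation}\label{kin}
\vm_\eps\otimes\vu_\eps\weak\rho\vu\otimes\vu,\qquad\iint\rho_\eps|\vu_\eps-\vu|^2\to0.
\end{equation}
Also $(1-\chi_\eps)\T_\eps\to0$ in $L^{4/3}(D_T)$ and $\Res^*(\rho_\eps\vf)\weak\rho\vf$.

Let $\vF$ be a weak-$*$ limit of the measures $\vF_\eps$. Since $\E_\eps-\vm_\eps\otimes\vu_\eps$ tends to zero in the norm of $L^1(0,T;L^2(A_\eps))$, we have $\langle\vF,\varphi\rangle=\lim\iint\ms(\nabla\vu_\eps):\mathcal L_\eps\varphi$. Summing \eqref{L} over $i$ gives
\[
|\langle\vF,\varphi\rangle|\lesssim\limsup\sqrt{\kappa_\eps}\,\|\varphi\|_{L^2(D_T)}.
\]
This is the asserted bound on $\vF$. By \eqref{L} we may also freeze the test function on each $B^i$. For $\Psi\in C_c^\infty(D_T)$ and $\xi\in\R^d$, this yields
\begin{equation}\label{F}
\iint\Psi\,\vF\cdot\xi=\lim_{\eps\to0}\sum_i\int_0^T\Psi(t,x_i)\int_{B^i}\ms(\nabla\vu_\eps):\nabla\Res\xi\dd x\dd t.
\end{equation}
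Passing to the limit in \eqref{ext} now gives the momentum equation with pressure $\overline p$.

\subsection{Limit in the energy inequality}
Let $\Def$ be a weak-$*$ limit of $\one_{A_\eps}\ms(\nabla\vu_\eps):\nabla\vu_\eps$ in $D_T$. We have $\one_{D\setminus A_\eps}\nabla\vu_\eps\weak\nabla\vu$, and both $E$ and the dissipation are convex. Thus \eqref{EI} follows by lower semicontinuity.

\section{Strong convergence of the density}\label{s5}
We apply Lions' commutator argument \cite{Lio98} to \eqref{scal}. Since $\I\div\ms(\nabla v)=\nu\div v$ for compactly supported $v$, we can write
\begin{equation}\label{evf}
\del_t\phi_\eps+\vu_\eps\cdot\nabla\phi_\eps+\zeta(\hat p_\eps-\nu\div\vu_\eps)=k_\eps+z_\eps,
\end{equation}
where
\begin{align*}
k_\eps&=\I\mathbf j_\eps+\nu\vu_\eps\cdot\nabla\zeta-\I\div\ms(\vu_\eps\otimes\nabla\zeta)+\big[\vu_\eps\cdot\nabla\I(\zeta\vm_\eps)-\I\div(\zeta\vm_\eps\otimes\vu_\eps)\big],\\
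z_\eps&=\I\div\big(\zeta\E_\eps-\zeta(1-\chi_\eps)\T_\eps\big)+\vu_\eps\cdot\nabla\I\big(\zeta(\hat\vm_\eps-\vm_\eps)\big).
\end{align*}
By Section~\ref{s4}, $z_\eps\to0$ in $L^1(D_T)$. The square bracket is bounded in $L^{4/3}W^{1,6/5}$ by (A4) and \eqref{en}. Hence $k_\eps$ is space-compact. Its limit $k$ is an $L^1$ function, because $\overline p$ and $\vF$ are.

Moreover, $\phi_\eps\to\phi=\I(\zeta\rho\vu)$ in $L^2(D_T)$. Writing $\vu_\eps\cdot\nabla\phi_\eps=\div(\phi_\eps\vu_\eps)-\phi_\eps\div\vu_\eps$, we obtain
\begin{equation}\label{evflim}
\del_t\phi+\vu\cdot\nabla\phi+\zeta(\overline p-\nu\div\vu)=k.
\end{equation}
In particular, $\del_t\phi\in L^1$. For $\Psi\in C_c^\infty(D_T)$, the continuity equation gives
\[
\iint\Psi\rho_\eps(\del_t\phi_\eps+\vu_\eps\cdot\nabla\phi_\eps)=-\iint\phi_\eps(\rho_\eps\del_t\Psi+\vm_\eps\cdot\nabla\Psi).
\]
The same identity holds for the limits, and the right-hand sides converge. Multiply \eqref{evf} by $\Psi\rho_\eps$ and \eqref{evflim} by $\Psi\rho$, and compare using Lemma~\ref{lprod}. As $\zeta$ is arbitrary,
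\[
\nu\big(\overline{\rho\div\vu}-\rho\div\vu\big)=\overline{\rho\hat p}-\rho\,\overline p\quad\text{a.e.\ in }D_T.
\]
The right-hand side is nonnegative. Indeed, $\rho<1$ a.e.\ by \eqref{EI}, and on each set $\{\rho\le1-\delta\}$ we may pass to the limit in $\one_{D\setminus A_\eps}(\rho_\eps-\rho)(\hat p_\eps-p(\rho))\ge0$.

Renormalize both continuity equations with $\rho\log\rho$. The initial densities converge strongly, so for a.e.\ $\tau$,
\[
\int_D\big(\overline{\rho\log\rho}-\rho\log\rho\big)(\tau)=-\int_0^\tau\!\!\int_D\big(\overline{\rho\div\vu}-\rho\div\vu\big)\le0.
\]
Strict convexity gives $\rho_\eps\to\rho$ in $L^1(D_T)$, and Lemma~\ref{lequi} gives $\overline p=p(\rho)$. This proves Theorem~\ref{t1}. By \eqref{kin}, we also have
\begin{equation}\label{meas}
\vu_\eps\to\vu\quad\text{in measure on }\{\rho>0\}.
\end{equation}

\section{The friction in three dimensions}\label{s6}
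Here $d=3$, $a=\eps^3$, and \eqref{crit} holds.

\subsection{The cell problem}
Define the drag of $U\in W^{1,2}(B_6)$ by
\[
\vd(U)\cdot\xi=\int\ms(\nabla U):\nabla(\xi-\N_2\xi),\qquad\xi\in\R^3.
\]
Suppose that $U\in\V$ and $q\in L^2(Y)$ solve $\nabla q=\div\ms(\nabla U)$ in $Y$. The field $\xi-\N_2\xi\in\V$ is solenoidal, and $C_c^\infty(Y)$ is dense in $\V_0=\{w\in\V:w_\infty=0\}$. Therefore
\begin{equation}\label{cell}
\langle U,w\rangle-\int q\div w=\vd(U)\cdot w_\infty\quad\text{for all }w\in\V.
\end{equation}
Let $G=q-\nu\div U$. The distribution $\nabla q-\div\ms(\nabla U)$ on $\R^3$ is supported in $K$, has total mass $-\vd(U)$, and has divergence $\Delta G$. Hence $G$ and $\curl U$ are harmonic in $Y$, and
\begin{equation}\label{far}
G(y)=-\frac{\vd(U)\cdot y}{4\pi|y|^3}+O(|y|^{-3}).
\end{equation}

Let $w_L^\xi$ and $w_S^\xi$ be the minimizers defining $M_L$ and $M_S$. For $\xi\ne0$, the pressure $q$ of $w_S^\xi$ is negative somewhere, by \eqref{far}. By (A2), choose $z\in\V_0$ with $\div z=q_-$. Then $\langle w_S^\xi,z\rangle=-\int q_-^2<0$. The competitor $w_S^\xi+tz$, with small $t>0$, shows that $H(\xi)<M_S\xi\cdot\xi$.

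We introduce the compact convex set
\[
\mathcal C(\xi)=\{M\xi:M=M^T,\ M_L\le M\le M_S,\ M\xi\cdot\xi\le H(\xi)\}.
\]

\begin{lemma}\label{lcell}
If $(U,q)$ as above satisfies $q\ge0$ and $q\div U\le0$, then $\vd(U)\in\mathcal C(U_\infty)$.
\end{lemma}
\begin{proof}
Write $\xi=U_\infty$ and $\vd=\vd(U)$. Taking $w=U$ in \eqref{cell} gives $\langle U,U\rangle\le\vd\cdot\xi$. Taking the minimizer $w$ for $H(\xi)$ gives
$\vd\cdot\xi\le\langle U,w\rangle\le(\vd\cdot\xi)^{1/2}H(\xi)^{1/2}$. So $\vd\cdot\xi\le H(\xi)$.

Let $g=\vd-M_L\xi$ and $e\in\R^3$. From \eqref{cell} and $\langle w_L^\xi,w\rangle=M_L\xi\cdot w_\infty$, we get
\begin{gather*}
\|U-w_L^\xi\|_\V^2\le g\cdot\xi,\qquad\|w_S^e-w_L^e\|_\V^2=(M_S-M_L)e\cdot e,\\
\langle U-w_L^\xi,w_S^e-w_L^e\rangle=g\cdot e.
\end{gather*}
Thus
\begin{equation}\label{CS}
g\cdot\xi\ge0,\qquad(g\cdot e)^2\le(g\cdot\xi)\,(M_S-M_L)e\cdot e\quad\text{for all }e.
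\end{equation}
If $g\cdot\xi=0$, then $g=0$ and we take $M=M_L$. Otherwise we take
\begin{equation}\label{M}
M=M_L+\frac{g\otimes g}{g\cdot\xi}.
\end{equation}
In both cases $M\xi=\vd$ and $M_L\le M\le M_S$.
\end{proof}

\subsection{Blow-up around a hole}
For $t\in(0,T-a)$ and a center $x_i$, define on $Z_\eps=(0,1)\times B_{\eps^{-2}}$
\[
(R_\eps,U_\eps,q_\eps,\tilde\E,\tilde\vf)(s,y)=(\rho_\eps,\vu_\eps,a\,p(\rho_\eps),a\,\E_\eps,a^2\vf)(t+as,x_i+ay).
\]
Then $(R_\eps,U_\eps)$ solves the continuity equation and, outside $K$,
\begin{equation}\label{resc}
a\,\del_s(R_\eps U_\eps)+\nabla q_\eps=\div\big(\ms(\nabla U_\eps)+\tilde\E-aR_\eps U_\eps\otimes U_\eps\big)+R_\eps\tilde\vf.
\end{equation}
Let $V_\eps(s)$ be the mean of $U_\eps(s)$ over $B_{\eps^{-2}}$. Since $U_\eps=0$ on $K$, the Sobolev-Poincar\'e inequality on this ball gives
\begin{equation}\label{V}
|V_\eps|+\|U_\eps-V_\eps\|_{L^6}\lesssim\|\nabla U_\eps\|_{L^2}.
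\end{equation}
With $\Lambda=\eps^{-2}/3$, we attach to $(t,x_i)$ the quantities
\begin{gather*}
\bar\vd=\int_0^1\vd(U_\eps)\dd s,\qquad\vv=\int_0^1V_\eps\dd s,\qquad\mathfrak o=\int_0^1|V_\eps-\vv|\dd s,\qquad\mathfrak g=\iint_{Z_\eps}|\nabla U_\eps|^2,\\
\mathfrak e=\int_0^1\!\!\int_{B_{1/\eps}}\ms(\nabla U_\eps):\nabla U_\eps,\qquad\mathfrak r=\iint_{Z_\eps}|\tilde\E|^2+|\tilde\vf|^2+q_\eps\omega_\Lambda.
\end{gather*}

\begin{lemma}\label{lblow}
Take $\eps\to0$ and points $(t,x_i)$ along which these quantities converge, and denote the limits by the same letters. Then $M_L\vv\cdot\vv\le\mathfrak e$. If $\mathfrak o=\mathfrak r=0$, then $\bar\vd\in\mathcal C(\vv)$ and $\bar\vd\cdot\vv\le\mathfrak e$.
\end{lemma}
\begin{proof}
By \eqref{V}, a subsequence of $U_\eps$ converges weakly in $L^2(0,1;W^{1,2}_{loc})$ to some $U\in L^2(0,1;\V)$, and $V_\eps\weak U_\infty$. The first claim follows from lower semicontinuity and Jensen's inequality. Assume now $\mathfrak o=\mathfrak r=0$, so that $U_\infty(s)=\vv$ for a.e.\ $s$.

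\emph{Step 1: the pressure.} Fix $\ell\ge1$ and $0\le\psi\in C_c^\infty(0,1)$. The radial field $z=\nabla\Delta^{-1}(\omega_\ell-\omega_\Lambda)$ is supported in $\{2\ell<|y|<\eps^{-2}\}$, and $|z|+|y||\nabla z|\lesssim|y|^{-2}$. Test \eqref{resc} with $\psi z$. By \eqref{V}, the two inertial terms are $O(a\eps^{-2})$ and $O(a|\log\eps|)$. Both vanish in the limit, as do the terms controlled by $\mathfrak r$. Hence
\begin{equation}\label{mono}
\limsup_{\eps\to0}\iint\psi q_\eps\omega_\ell\le C_\psi\ell^{-3/2}.
\end{equation}
By \eqref{resc}, \eqref{mono} and (A2), $\int\psi q_\eps\dd s$ is bounded in $L^2(Y\cap B_{3\ell})$. Since $q_\eps\ge0$, it follows that $q_\eps$ is bounded in $L^1_{loc}((0,1)\times Y)$. A subsequence converges to a measure $q\ge0$ with $\nabla q=\div\ms(\nabla U)$.

By (A2), $\int\psi q\dd s$ differs from an $L^2(Y)$ function by a constant. Letting $\ell\to\infty$ in \eqref{mono} shows that this constant is zero. So $\|\int\psi q\dd s\|_{L^2}\lesssim\|\int\psi\nabla U\dd s\|_{L^2}$. Taking mollifiers for $\psi$, we conclude that $q\in L^2((0,1)\times Y)$.

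\emph{Step 2: the effective viscous flux.} Let $G_\eps=q_\eps-\nu\div U_\eps$ and $G=q-\nu\div U$. For integers $j\ge1$,
\begin{equation}\label{pow}
\del_sR_\eps^j+\div(R_\eps^jU_\eps)+(j-1)R_\eps^j\div U_\eps=0.
\end{equation}
Along a diagonal subsequence, $R_\eps^j\to\theta_j$ in $C_w([0,1];L^2_{loc})$ and $R_\eps^j\div U_\eps\weak X_j$ in $L^2_{loc}$.

For $\zeta\in C_c^\infty(Y)$, put $\phi_\eps=a\,\I(\zeta R_\eps U_\eps)$. It tends to zero in $L^2(0,1;W^{1,2}_{loc})$. As in \eqref{scal} and \eqref{evf},
\[
\del_s\phi_\eps+\zeta G_\eps=k_\eps+\I\div\big(\zeta\tilde\E-a\zeta R_\eps U_\eps\otimes U_\eps\big).
\]
Here $k_\eps$ is the sum of $\I$ applied to a sequence bounded in $L^1$, locally in time, and of terms bounded in $L^2W^{1,2}$. So it is space-compact. The last term tends to zero in $L^1L^2$, hence $k_\eps\to\zeta G$ in $\mathcal D'$. Testing \eqref{pow} with $\Psi\phi_\eps$ shows that $R_\eps^j\del_s\phi_\eps\to0$ in $\mathcal D'$. Lemma~\ref{lprod} yields
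\begin{equation}\label{RG}
R_\eps^jG_\eps\to\theta_jG\quad\text{in }\mathcal D'((0,1)\times Y).
\end{equation}

\emph{Step 3: the congestion law.} For each $\delta\in(0,1)$,
\[
0\le(1-R_\eps^j)q_\eps\le j\delta\,q_\eps+a\,p(1-\delta).
\]
Thus $(1-R_\eps^j)q_\eps\to0$ in $L^1_{loc}$, and \eqref{RG} becomes $q-\nu X_j=\theta_jG$.

We now let $j\to\infty$; this use of high powers of the density goes back to Lions and Masmoudi \cite{LM99}. The functions $\theta_j$ decrease to some $\theta$ with $0\le\theta\le1$. By \eqref{pow}, $(j-1)X_j$ is bounded in $\mathcal D'$. As $X_j$ is bounded in $L^2$, it tends weakly to zero. Therefore
\[
q=\theta G,\qquad\nu\div U=-(1-\theta)G,\qquad-q\div U=\theta(1-\theta)G^2/\nu\ge0.
\]
Lemma~\ref{lcell} gives $\vd(U(s))\in\mathcal C(\vv)$ for a.e.\ $s$. By convexity, $\bar\vd\in\mathcal C(\vv)$.

\emph{Step 4: the dissipation.} Let $c\in C_c^\infty((0,1)\times Y)$, and let $\zeta\in C_c^\infty(Y)$ equal $1$ on its support. Put $W_\eps=\zeta\nabla\Delta^{-1}[c(R_\eps^j-\theta_j)]$. Then $W_\eps\weak0$ in $L^2W^{1,2}$, while $\curl W_\eps$ and $\div W_\eps-c(R_\eps^j-\theta_j)$ tend to zero strongly in $L^2$. We use the pointwise inequality
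\begin{equation}\label{quad}
\ms(A):A\ge2\ms(A):B-\ms(B):B
\end{equation}
with $A=\nabla U_\eps$ and $B=\nabla(U+W_\eps)$. Integrate over a large ball, use \eqref{form}, let $\eps\to0$, and then exhaust $\R^3$. This gives
\[
\mathfrak e\ge\int_0^1\langle U,U\rangle\dd s+\nu\iint2c(X_j-\theta_j\div U)-c^2(\theta_{2j}-\theta_j^2).
\]
Let $j\to\infty$ and then $c\to G/\nu$ in $L^2$. The last term tends to $\iint\theta(1-\theta)G^2/\nu=-\iint q\div U$. By \eqref{cell} with $w=U$, we obtain $\mathfrak e\ge\bar\vd\cdot\vv$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}
Let $\sigma_\eps=\dd t\otimes\eps^3\sum_i\delta_{x_i}$ on $(0,T-a)\times D$. It converges to $n\dd x\dd t$. A change of variables and Lemma~\ref{lL1} give
\[
\int\mathfrak g\dd\sigma_\eps\le\|\nabla\vu_\eps\|_{L^2}^2,\qquad\int\mathfrak r\dd\sigma_\eps\lesssim\|\E_\eps\|_{L^2}^2+a^2\|\vf\|_{L^2}^2+a\|\hat p_\eps\|_{L^1}\to0.
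\]
Also $|\bar\vd|^2+|\vv|^2+\mathfrak o^2+\mathfrak e\lesssim\mathfrak g$. So the images of $\sigma_\eps$ under $(t,x_i)\mapsto(t,x_i,\bar\vd,\vv,\mathfrak o,\mathfrak g,\mathfrak e,\mathfrak r)$ are tight. Disintegrate a limit as $\Sigma=n\dd x\dd t\otimes\Sigma_{t,x}$, with probability measures $\Sigma_{t,x}$. Then $\mathfrak r=0$ holds $\Sigma$-a.e. Every point in the support of $\Sigma$ is a limit of the kind considered in Lemma~\ref{lblow}.

By \eqref{F}, by the strong convergence $n_\eps\to n$ in $W^{-1,2}(D)$, and by the definition of $\Def$,
\begin{equation}\label{mom}
\vF=n\int\bar\vd\dd\Sigma_{t,x},\qquad n\vu=n\int\vv\dd\Sigma_{t,x},\qquad\Def\ge n\Big(\int\mathfrak e\dd\Sigma_{t,x}\Big)\dd x\dd t.
\end{equation}
For the equalities we used that $\bar\vd$ and $\vv$ have bounded second moments.

For $\xi\in\mathbb Q^3$ we have $|\vv-\xi|+\mathfrak o\le3\int_0^1(|\vu_\eps(t+as)-\xi|)_{B^i}\dd s$. In the limit,
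\[
n\int(|\vv-\xi|+\mathfrak o)\dd\Sigma_{t,x}\lesssim\overline{|\vu-\xi|}\quad\text{a.e.}
\]
On $\{\rho>0\}$ the right-hand side equals $|\vu-\xi|$, by \eqref{meas}. Let $\xi\to\vu(t,x)$. For a.e.\ $(t,x)$ with $n\rho>0$, we find that $\vv=\vu(t,x)$ and $\mathfrak o=0$ hold $\Sigma_{t,x}$-a.e. Lemma~\ref{lblow} and \eqref{mom} then give
\[
\vF/n\in\mathcal C(\vu),\qquad n\int\mathfrak e\dd\Sigma_{t,x}\ge\vF\cdot\vu.
\]
By the Cauchy-Schwarz inequality, every element of $\mathcal C(\xi)$ satisfies \eqref{CS}. So \eqref{M}, with $\xi=\vu$ and $g=\vF/n-M_L\vu$, defines a measurable $M$ with the required properties on $\{n\rho>0\}$. Elsewhere put $M=M_L$. There the bound on $\Def$ follows from the first claim of Lemma~\ref{lblow} and Jensen's inequality. \qed

\section{The friction in two dimensions}\label{s7}
Here $d=2$, $a=\exp(-\eps^{-2})$, and $(r,\vartheta)$ are polar coordinates.

\subsection{Two families of test functions}
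Let $q_L=0$ and $q_H=k_H(x_1)_-/(2\pi r^2)$. For $j\in\{L,H\}$ there is a field $w_j=e_1\log r+z_j(\vartheta)$, with $z_j$ periodic and $C^{1,1}$, such that
\begin{equation}\label{w2}
\nu\div w_j=\frac{k_j}{2\pi}\frac{x_1}{r^2}+q_j,\qquad\mu\curl w_j=-\frac{k_j}{2\pi}\frac{x_2}{r^2}.
\end{equation}
Indeed, in complex notation, $re^{\mathrm i\vartheta}(\div w_j+\mathrm i\curl w_j)=1-\mathrm iz_j'$. So $z_j$ exists if and only if the prescribed left-hand side has mean $1$. Its mean is $\frac{k_L}{2\pi}(\frac1{2\nu}+\frac1{2\mu})=1$ for $j=L$, and $\frac{k_H}{2\pi}(\frac1{4\nu}+\frac1{2\mu})=1$ for $j=H$.

The field $w_H$ is incompressible upstream and expands downstream: $\div w_H\ge0$ and $q_H\div w_H=0$. For $\varsigma=\eps^N/3$ with fixed $N\ge2$, set
\[
v_j=(\mathrm{Id}-\N_a)(e_1+\eps^2\N_\varsigma w_j).
\]
Then $v_j=0$ on $B_{5a/4}$, $v_j=e_1$ outside $B_{3\varsigma}$, and $v_j=\eps^2(e_1\log(r/a)+z_j)$ on $\mathcal A=\{3a<r<\varsigma\}$. By scaling, $\|\nabla v_j\|_{L^2(\R^2\setminus\mathcal A)}\lesssim\eps^2|\log\eps|$ and $\|\nabla v_j\|_{L^2}\lesssim\eps$.

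\begin{lemma}
If $\varphi\in W^{1,2}(B_\eps)$ vanishes on a rotated copy of $aK$, then
\begin{equation}\label{id2}
\Big|\int\ms(\nabla v_j):\nabla\varphi-\eps^2\int_{\mathcal A}q_j\div\varphi-\eps^2k_je_1\cdot(\varphi)_{B_\eps}\Big|\lesssim\eps^2|\log\eps|\,\|\nabla\varphi\|_{L^2(B_\eps)}.
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{form}. The contribution from outside $\mathcal A$ is an admissible error. By \eqref{w2}, the integrand on $\mathcal A$ is $\frac{\eps^2k_j}{2\pi r}(\del_r\varphi_1+r^{-1}\del_\vartheta\varphi_2)$. Its integral is $\eps^2k_j$ times the difference of the means of $\varphi_1$ on $\del B_\varsigma$ and $\del B_{3a}$. The second mean is $O(\|\nabla\varphi\|_{L^2})$ by Poincar\'e's inequality. The first differs from $(\varphi_1)_{B_\eps}$ by $O(|\log\eps|^{1/2}\|\nabla\varphi\|_{L^2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}
Take $N=2$. Let $v_j^\xi$ be obtained from $v_j$ by rotating and multiplying by $|\xi|$, so that it equals $\xi$ far away. From \eqref{id2},
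\begin{equation}\label{gram}
\int\ms(\nabla v_L^e):\nabla v_j^\xi=\eps^2(k_Le\cdot\xi+o(1)),\qquad\int\ms(\nabla v_H^\xi):\nabla v_H^\xi=\eps^2(k_H|\xi|^2+o(1)).
\end{equation}
For $0\le\Psi\in C_c^\infty(D_T)$, write
\[
J_\eps(v)=\sum_i\int_0^T\Psi(t,x_i)\int_{B^i}\ms(\nabla\vu_\eps):\nabla v(x-x_i)\dd x\dd t.
\]
Summing \eqref{id2} over the holes gives $J_\eps(v_L^e)\to\iint\Psi k_Ln\vu\cdot e$.

Next, test the momentum equation in $D_\eps$ with
\[
z=\sum_i\Psi(t,x_i)\one_{B^i}\big(v_H^\xi(x-x_i)-\Res\xi\big).
\]
This field is compactly supported in $D_\eps$ and has bounded divergence, so it is admissible. It vanishes outside $A_\eps$, its gradient is bounded in $L^\infty L^2$, and $z,\del_tz\to0$ in $L^2$. Hence $\iint\ms(\nabla\vu_\eps):\nabla z=\iint p(\rho_\eps)\div z+o(1)$.

By \eqref{divN}, $\div z\ge0$ except on the annuli $\{2\varsigma<|x-x_i|<3\varsigma\}$. There $\div z\ge-C\eps^2/\varsigma=-3C$ and $p(\rho_\eps)=\hat p_\eps$. By Lemma~\ref{lequi}, these annuli contribute $o(1)$. Since $p\ge0$, \eqref{F} yields
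\[
\liminf_{\eps\to0}J_\eps(v_H^\xi)\ge\iint\Psi\,\vF\cdot\xi.
\]
Apply \eqref{quad} on each $B^i\cap A_\eps$, with $A=\nabla\vu_\eps$ and $B=\nabla(v_L^e+v_H^\xi)(x-x_i)$. By \eqref{gram}, the density of the absolutely continuous part of $\Def$ is at least
\[
2k_Ln\vu\cdot e+2\vF\cdot\xi-n\big(k_L|e|^2+2k_Le\cdot\xi+k_H|\xi|^2\big).
\]
This holds a.e.\ for all rational $e,\xi$, hence for all $e,\xi$. With $e=\vu-\xi$ and $g=\vF-k_Ln\vu$, the expression becomes
\[
k_Ln|\vu|^2+2g\cdot\xi-n(k_H-k_L)|\xi|^2.
\]
Maximizing over $\xi$ proves \eqref{D2}, and shows that $g=0$ where $n=0$.

Under the energy balance, \eqref{EI} and \eqref{D2} give $\iint|g|^2/n\le(k_H-k_L)\iint g\cdot\vu$ on $(0,\tau)\times D$. The Cauchy-Schwarz inequality then gives $0\le\iint g\cdot\vu\le(k_H-k_L)\iint n|\vu|^2$, which is \eqref{mean}. \qed

\section{The friction is not determined by the limit}\label{s8}
We put each hole in a thin tube parallel to the flow. If the tube is empty, the drag is the Lam\'e drag. If it carries a jet that congests near the hole, the drag is larger.

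\subsection{From one hole to many}
Write $x=(x_1,x')$.

\begin{lemma}\label{lglue}
The conclusion of Theorem~\ref{t4} holds for a vector $\vd$ if there are time-independent $R_\eps\ge0$ and $U_\eps\in W^{1,2}_{loc}(\R^d)$ with these properties:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\div(R_\eps U_\eps)=0$, $\sup R_\eps<1$ and $|R_\eps U_\eps|\lesssim1$. Both functions vanish on $B_a$. Also, $U_\eps=e_1$ for $|x|\ge\eps^{5/2}$ and $R_\eps=0$ for $|x'|\ge\eps^{5/2}$.
\item $\|\nabla U_\eps\|_{L^2}+\|p(R_\eps)\|_{L^2(B_\eps)}\lesssim\eps^{d/2}$ and $\|p(R_\eps)\|_{L^2(B_{10}\setminus B_\eps)}=o(\eps^{d/2})$.
\item Uniformly over $\varphi\in W^{1,2}(B_\eps)$ vanishing on $B_a$,
\[
\int_{B_\eps}\big(\ms(\nabla U_\eps)-p(R_\eps)\mathbb I\big):\nabla\varphi=\eps^d\,\vd\cdot(\varphi)_{B_\eps}+o(\eps^{d/2})\|\nabla\varphi\|_{L^2(B_\eps)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
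Fix a solenoidal $\vu\in C_c^\infty(D)$ equal to $e_1$ on $Q'=(-4,5)^d$. Take the centers $x_k=3\eps k+\eps^2k_1e_2$, $k\in\mathbb Z^d$, for which $B_\eps(x_k)\subset Q$. Then $n=3^{-d}\one_Q$. The tubes $\{x\in Q':|x'-x_k'|<\eps^{5/2}\}$ are disjoint, and their total volume tends to zero.

In the $k$-th tube let $(\rho_{\eps,0},\vu_\eps)=(R_\eps,U_\eps)(x-x_k)$. Elsewhere let $(\rho_{\eps,0},\vu_\eps)=(\rho_*,\vu)$. Define $\rho_\eps(t)=\rho_{\eps,0}$ in $(-2,3)^d$. Outside this cube, let $\rho_\eps(t)$ be the transport of $\rho_{\eps,0}$ by the flow of $\vu$. For $t\le1$ the two definitions agree near the boundary of the cube, since $\del_1\rho_{\eps,0}=0$ in $Q'\setminus\overline Q$. So the continuity equation holds.

Moreover, $\rho_\eps\to\rho_*$ in $L^\infty L^1$ and $\vu_\eps\weak\vu$ in $W_0^{1,2}(D)$. The energies converge, because $|P|\lesssim1+p$ and $p(\rho_\eps)$ is bounded in $L^\infty L^2$.

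Define $\vf$ by $\rho_*\vf=\rho_*\vu\cdot\nabla\vu-\div\ms(\nabla\vu)+n\vd$. We have $\rho_\eps(\vu_\eps\cdot\nabla\vu_\eps-\vf)\to\rho_*(\vu\cdot\nabla\vu-\vf)$ in $L^\infty L^{6/5}$. By (b), up to an error that vanishes in $L^\infty L^2$,
\[
\ms(\nabla\vu_\eps)-(p(\rho_\eps)-p(\rho_*))\mathbb I=\ms(\nabla\vu)+\sum_k\one_{B^k}\big(\ms(\nabla U_\eps)-p(R_\eps)\mathbb I\big)(x-x_k).
\]
Sum (c) over $k$ and use $n_\eps\to n$ in $W^{-1,2}(D)$. It follows that the residual of the momentum equation tends to zero in $L^\infty(0,1;W^{-1,2}(D_\eps))$. By Riesz' theorem it equals $\div\E_\eps$ with $\E_\eps\to0$ in $L^2$.

For fixed $\eps$ the pressure is bounded and $\vu_\eps$ is independent of time. Testing with $\vu_\eps$ and renormalizing therefore gives the energy equality. Finally, the limit equation and the definition of $\vf$ force $\vF=n\vd$.
\end{proof}

\subsection{Proof of Theorem~\ref{t4} for $d=2$}
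Take $N=4\beta+3$ in Section~\ref{s7}. By \eqref{id2}, the pair $(0,v_L)$ satisfies (a)--(c) with $\vd=k_Le_1$.

Consider now $v_H$. For $r\ge a/(2\eps)$ it is Lipschitz, its first component lies in $(0,2)$, and its streamlines have slope $O(1/|\log\eps|)$. There, by \eqref{divN} and \eqref{w2},
\[
\div v_H=\eps^2\big(c_1\eta_\varsigma(x_1)_+/r^2-c_2\varsigma\,\omega_\varsigma\big),\qquad c_1,c_2>0.
\]
On the streamlines through $\{x_1=0,\ a/\eps<|x_2|<\eps\varsigma\}$, solve $\div(Rv_H)=0$ with $R=1$ at $x_1=0$. Put $R=0$ elsewhere.

Along such a streamline, $\log R$ increases by an amount comparable to $\eps^2$ at each crossing of $\{2\varsigma<r<3\varsigma\}$. Between the two crossings it is zero for $x_1<0$, and then drops by at least $c\eps^2|\log\eps|$. Hence $R\le1$ everywhere, and $R\le1-c\eps^2$ for $r\ge3\varsigma$. By the slope bound, $R=1$ on
\[
\mathcal A'=\{x_1<0,\ a/\eps^2<r<\eps^2\varsigma,\ |x_2|>Cr/|\log\eps|\}.
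\]
Direct integration gives $\|\eps^2q_H\|_{L^2((B_{3\varsigma}\setminus B_a)\setminus\mathcal A')}=o(\eps)$.

It remains to produce the correct pressure. Set
\[
\tilde q=\eps^2(q_H+\eps/r),\qquad b=\eta_{3\varsigma}(c_*/\tilde q)^{1/\beta},\qquad R_\eps=(1-b)R,\qquad U_\eps=\frac{v_H}{1-b}.
\]
This leaves the mass flux unchanged. On $B_{6\varsigma}$ we have $b+\eps r|\nabla b|\lesssim(r/\eps^3)^{1/\beta}\lesssim\eps^4$. Thus $\|\nabla(U_\eps-v_H)\|_{L^2}\lesssim\eps^3$.

By \eqref{beta}, $p(R_\eps)\le(1+o(1))\tilde q$ on $B_{3\varsigma}$, and $p(R_\eps)=(1+o(1))\tilde q$ on $\mathcal A'$. Outside $B_{3\varsigma}$, the pressure is $O(\eps^{-2\beta})$ and is supported in a strip of width $6\varsigma$. Altogether,
\[
\|p(R_\eps)-\eps^2q_H\one_{\mathcal A}\|_{L^2(B_{10})}=o(\eps).
\]
By \eqref{id2}, properties (a)--(c) hold with $\vd=k_He_1$. \qed

\subsection{Proof of Theorem~\ref{t4} for $d=3$}
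\emph{Step 1: reduction to the cell problem.} We work in the variable $y=x/a$. Let $(U,q)$ solve \eqref{cell} with $U_\infty=e_1$. Suppose that, in this variable,
\begin{equation}\label{red}
U_\eps\to U\text{ in }\V,\qquad\|a\,p(R_\eps)-q\|_{L^2(B_{10/a})}\to0.
\end{equation}
Then (b) follows by scaling. So does (c), with $\vd=\vd(U)$. To see this, let $\bar\varphi$ be the mean of $\varphi$ over $B_{\eps^{-2}}$, and use $w=\bar\varphi+\eta(2\eps^2y)(\varphi-\bar\varphi)$ in \eqref{cell}. By Poincar\'e's inequality, the error from the cut-off is controlled by the $L^2$ norm of $(\nabla U,q)$ on $\{|y|>\eps^{-2}/2\}$, which tends to zero.

Write $U^\eps=e_1+\eta(2\sqrt\eps\,y)(U-e_1)$, so that $U^\eps\to U$ in $\V$. For $U=w_L:=w_L^{e_1}$ and $q=0$, the pair $(0,U^\eps)$ gives $\vd=M_Le_1$.

\emph{Step 2: a congested cell flow.} By rotational symmetry and \eqref{far}, the flux of $w_L$ is $G_L=-c_0y_1/|y|^3$ with $c_0>0$. Also $|w_L-e_1|\lesssim1/|y|$. Put $y_*=\ell e_2$ and
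\[
\Gamma=\{|y'-y_*'|\le1+|y_1|/4\},\qquad\Gamma_1=\Gamma\cap\{|y_1|\le1\}.
\]
Fix $\ell$ so large that $|y|\ge4$ and $|w_L-e_1|\le1/10$ on $\Gamma$, and $w_L\cdot\nabla G_L<0$ on $\Gamma_1$. For small $h>0$, let $\Omega$ be the cone $\{|y'-y_*'|<y_1+h<2h\}$.

Let $U$ minimize $\langle w,w\rangle$ subject to $w_\infty=e_1$ and $\div w\ge0$ in $\Omega$. By (A2) there is a multiplier $q\in L^2(\Omega)$, extended by zero, with $q\ge0$, $q\div U=0$ and \eqref{cell}. With $G=q-\nu\div U$ and $\Omega_+=\Omega\cap\{G>0\}$, this means
\begin{equation}\label{comp}
q=G\one_{\Omega_+},\qquad\nu\div U=-G\one_{Y\setminus\Omega_+}.
\end{equation}
Since $w_L$ violates the constraint, $\vd(U)\cdot e_1=\langle U,U\rangle>M_Le_1\cdot e_1$.

The field $U$ is the admissible field closest to $w_L$. So (A2) gives
\[
\|U-w_L\|_\V+\|q\|_{L^2}\lesssim\|\div w_L\|_{L^2(\Omega)}\lesssim h^{5/2}.
\]
The functions $G-G_L$ and $\curl(U-w_L)$ are harmonic and square integrable in $Y$. Hence they and their gradients are $O(h^{5/2}|y|^{-2})$ for $|y|\ge2$. By \eqref{comp}, $\div U$ is bounded there, and $0\le q\lesssim h$. Recovering $U-w_L$ from its divergence and curl, we see that $U$ is log-Lipschitz on $\{|y|\ge3\}$, and that $U\to w_L$ uniformly there as $h\to0$.

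We can therefore fix $h$ so small that:
\begin{itemize}[leftmargin=*]
\item $|U-e_1|\le1/5$ on $\Gamma$, and $U\cdot\nabla G<0$ on $\Gamma_1$;
\item $y_1G<0$ on $\Gamma\cap\{|y_1|\ge h/2\}$.
\end{itemize}
The streamlines of $U^\eps$ through $\Omega$ have slope at most $1/4$ and stay in $\Gamma$. Along each of them $G$ changes sign exactly once, from positive to negative. They can leave $\Omega$ only through its base $\{y_1=h\}$, where $G<0$. By \eqref{comp}, along a streamline that meets $\Omega_+$, the function $\div U$ is negative before $\Omega_+$, zero in $\Omega_+$, and positive afterwards.

\emph{Step 3: the density.} Put $R=1$ on $\Omega_+$. Continue it along the streamlines of $U^\eps$ by $\frac{\mathrm d}{\mathrm ds}\log R=-\div U^\eps$, and put $R=0$ on all other streamlines. By (A3), $\div(RU^\eps)=0$.

On $\Gamma_1$, the function $R$ does not depend on $\eps$, and $R<1$ a.e.\ outside $\Omega_+$. On $\{|y_1|\ge1\}$ we have $R\le1-c$, with $c>0$ independent of $\eps$. Indeed, $\log R$ has dropped by a fixed amount at $|y_1|=1$, and it keeps decreasing as $|y_1|$ grows, up to the cut-off region. There $|U-e_1|\lesssim1/|y|$ and $|\div U^\eps|\lesssim\eps$, so $\log R$ changes only by $O(\sqrt\eps)$.

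Take $\zeta\in C_c^\infty(Y;[0,1])$ equal to $1$ on $\Gamma_1$, and set
\[
b=\zeta\Big(\frac{c_*a}{G_++\delta_\eps}\Big)^{1/\beta},\qquad R_\eps=(1-b)R,\qquad U_\eps=\frac{U^\eps}{1-b}.
\]
Let $\delta_\eps\to0$ so slowly that $b\to0$ in $W^{1,\infty}$. Then (a) holds and $U_\eps\to U$ in $\V$. By \eqref{beta}, $a\,p(R_\eps)$ is uniformly bounded on $\Gamma_1$. It tends to $G$ on $\Omega_+$, and to zero a.e.\ on $\Gamma_1\setminus\Omega_+$. On the rest of $B_{10/a}$ it is $O(a)$ and is supported in a set of volume $O(1/(a\eps))$. This proves \eqref{red}, and with it Theorem~\ref{t4}. \qed

\appendix
\section{Classical tools}\label{app}
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item \textbf{Bogovski\u\i's operator} \cite[Chapter~III]{Gal11}, \cite[Chapter~10]{FN09}. On a bounded Lipschitz domain $Q$, the divergence has a linear right inverse $\mathcal B_Q$ on functions of mean zero. It is bounded from $W_0^{m,r}$ to $W_0^{m+1,r}$ for all integers $m\ge0$ and $1<r<\infty$. If $v,\div v\in L^2(Q)$ and $v$ has zero normal trace, then $\|\mathcal B_Q\div v\|_{L^2}\lesssim\|v\|_{L^2}$.

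\item \textbf{Pressure estimate} \cite[Chapter~III]{Gal11}. Let $Q$ be a bounded Lipschitz domain or the exterior domain $Y\subset\R^3$. If a distribution $q$ satisfies $\nabla q=\div\mathbb A$ with $\mathbb A\in L^2(Q)$, then $\|q-c\|_{L^2}\lesssim\|\mathbb A\|_{L^2}$ for a constant $c$. The map $\div:\V_0\to L^2(Y)$ has a bounded right inverse.

\item \textbf{Renormalization} \cite{DL89}. If $0\le\rho\le1$ and $\vu\in L^2W^{1,2}_{loc}$ solve the continuity equation, then
\[
\del_tb(\rho)+\div(b(\rho)\vu)+(\rho b'(\rho)-b(\rho))\div\vu=0
\]
for $b\in C^1([0,1])$, and $\rho$ is strongly continuous in time with values in $L^1_{loc}$. By approximation, one may also take $b=\rho\log\rho$, and $b=P$ if $\sup\rho<1$. The flow of a bounded Sobolev field with bounded divergence has Jacobian $\exp\int\div\vu\dd s$.

\item \textbf{Commutator estimate} \cite{CM75}, in the form used in \cite[Chapter~5]{Lio98}. For $\mathcal A_{jk}=\del_j\del_k\Delta^{-1}$ on $\R^d$,
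\[
\|\nabla(v\,\mathcal A_{jk}w-\mathcal A_{jk}(vw))\|_{L^{6/5}}\lesssim\|\nabla v\|_{L^2}\|w\|_{L^3}.
\]
\end{enumerate}

\end{document}
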